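\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\ul}{{\mathcal L}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\sconf}{{\mathcal S}{\mathcal C}}
\newcommand{\vrtcs}{{\mathcal V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Configuration Spaces of Linkages in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find out how much of the universality of planar linkages survives in a complete Riemannian manifold $M$ of dimension at least two. If $M$ is closed and not Blaschke, or is noncompact and has a cut point, then every compact polyhedron is homeomorphic to the whole configuration space of a linkage in $M$, and every closed manifold occurs as a $C^r$ submanifold for any finite $r$. For semiconfiguration spaces this holds in every $M$. On the other hand, there are negatively curved metrics on $\R^d$ in which no compact component of a configuration space has the homotopy type of $\R{\mathbb P}^2$. This answers a question of Kourganoff. For simply connected manifolds of dimension at least five, our obstruction is the only one up to homotopy.
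\end{abstract}

\maketitle

\section{Linkages}

Picture some rods hinged together at their ends and laid out on a curved surface, with a few of the hinges nailed down. We would like to know what the space of all their positions can look like.

In the plane a great deal is known. Following ideas of Kempe and Thurston, Kapovich and Millson \cite{KM} showed that any closed connected manifold is diffeomorphic to a component of such a space. This is the \emph{differential universality theorem}. King showed that if only some of the hinges are recorded then every compact semialgebraic set occurs \cite{K2}, and that if cables are allowed then the unwanted components can be removed \cite{K1}. These proofs rest on exact identities of Euclidean geometry, such as those behind the pantograph and the inversor.

There are analogues in the round sphere and projective plane, due to Mn\"ev, Kapovich and Millson, and in the hyperbolic plane, due to Kourganoff; see \cite{Ko}. Kourganoff asked whether differential universality holds in every Riemannian manifold, and whether one can get a single copy of the given manifold. He showed that a Euclidean linkage which is insensitive to small changes of length can be transplanted to any metric. With \cite{JS}, this realizes the closed orientable surfaces in any Riemannian surface. For the related rigidity theory see \cite{AH}. We will see that the answer to his question depends on the cut locus.

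Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $d\ge2$. A \emph{linkage} $\ul$ in $M$ is a finite graph with vertex set $\vrtcs(\ul)$, a positive length $\ell(vw)$ for each edge, and a prescribed position in $M$ for each of certain \emph{fixed} vertices. A \emph{realization} is a map $\varphi\colon\vrtcs(\ul)\to M$ which puts the fixed vertices where they belong and satisfies
$$\dist(\varphi(v),\varphi(w))=\ell(vw)\quad\text{for every edge } vw.$$
The realizations form the \emph{configuration space} $\conf(\ul)\subset M^{\vrtcs(\ul)}$. Their restrictions to a set $W$ of vertices form the \emph{semiconfiguration space} $\sconf(\ul,W)\subset M^W$. The linkages we build can be made connected by putting edges between fixed vertices.

For a unit vector $v$ at $p\in M$, the \emph{cut distance} is
$$c_p(v)=\sup\{\,t\mid \dist(p,\exp_p tv)=t\,\}\in(0,\infty].$$

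\begin{thm}\label{thm:a}
Suppose that the function $c_p$ is not constant for some $p\in M$.
\begin{enumerate}
\item Every compact polyhedron is homeomorphic to $\conf(\ul)$ for some linkage $\ul$ in $M$.
\item If $N$ is a closed smooth manifold and $1\le r<\infty$, there is a linkage $\ul$ in $M$ so that $\conf(\ul)$ is a $C^r$ submanifold of $M^{\vrtcs(\ul)}$ which is $C^r$ diffeomorphic to $N$.
\end{enumerate}
\end{thm}

A noncompact $M$ has a ray from each point, so it satisfies the hypothesis as soon as it has a cut point. A closed $M$ satisfies it unless $M$ is a \emph{Blaschke manifold}, that is, unless its injectivity radius equals its diameter \cite[Chapter 5]{Be}. So the theorem applies to flat tori, to closed hyperbolic manifolds, and by \cite{G} to all closed surfaces except the round sphere and projective plane. Its conclusion is false in the plane, where configuration spaces are algebraic sets and so cannot even be intervals.

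\begin{exmpl}
Here is where the intervals come from. Let $M=\R^2/\Z^2$ and $1/2<R<1/\sqrt2$. Take a triangle with a fixed vertex $p$ and edges $px$, $xw$, $pw$ of lengths $R/2$, $R/2$, $R$. In a realization, $x$ is the midpoint of a minimizing geodesic from $p$ to $w$. The initial direction $v$ of this geodesic must satisfy $c_p(v)\ge R$. So the configuration space consists of four disjoint closed arcs.
\end{exmpl}

For semiconfiguration spaces no hypothesis is needed.

\begin{thm}\label{thm:b}
In every $M$, both parts of Theorem \ref{thm:a} hold with a semiconfiguration space $\sconf(\ul,W)\subset M^W$ in place of $\conf(\ul)$.
\end{thm}

When $M$ is real analytic, part (1) of each theorem is a complete description up to homeomorphism. The distance function is then subanalytic \cite{T}, so compact configuration and semiconfiguration spaces are subanalytic and can be triangulated \cite{Ha}.

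A recent preprint \cite{O} proves that every Blaschke manifold is a compact rank one symmetric space. This gives the following corollary, which is our only use of \cite{O}. For surfaces, \cite{G} is enough.

\begin{cor}\label{cor}
Suppose $M$ has a cut point, for instance that $M$ is closed. Then for $1\le r<\infty$, every closed connected smooth manifold is $C^r$ diffeomorphic to a component of the configuration space of a linkage in $M$.
\end{cor}

We do not know whether one can take $r=\infty$ here. Without cut points, however, universality can fail even up to homotopy. Say that a closed connected $n$-manifold has a \emph{framed fundamental class} if it is oriented and receives a degree one map from a closed stably parallelizable $n$-manifold. Equivalently, its Spivak normal fibration is trivial \cite{A}.

\begin{thm}\label{thm:c}
For every $d\ge2$ there is a complete real analytic metric on $\R^d$, with curvature as close to $-1$ as we like, having the following property. If a closed manifold $N$ is homotopy equivalent to a compact component of the configuration space of any linkage, then $N$ has a framed fundamental class. In particular all Stiefel--Whitney classes of $N$ vanish, so $N$ is not $\R{\mathbb P}^2$, the Klein bottle or ${\mathbb C}{\mathbb P}^2$.
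\end{thm}

So Kourganoff's question has a negative answer in every dimension. Our last theorem shows that the obstruction is the right one.

\begin{thm}\label{thm:d}
Let $N$ be a closed connected smooth $n$-manifold.
\begin{enumerate}
\item If $N$ is stably parallelizable, then in every $M$ it is diffeomorphic to a component of a configuration space. For $n\le3$, this conclusion holds if and only if $N$ is orientable.
\item If $N$ is simply connected and $n\ge5$, the following are equivalent:
\begin{enumerate}
\item In every $M$, some compact component of a configuration space is homotopy equivalent to $N$.
\item $N$ has a framed fundamental class.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{Constructing small functional linkages}\label{sec:small}

In a general metric we cannot expect to add or multiply exactly. We will do both approximately, in such a way that the zeros come out exactly.

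Fix $p\in M$, and choose $\varepsilon_0$ so small that the ball of radius $10\varepsilon_0$ about $p$ is strongly convex and its geodesic segments have no conjugate points. Let $B$ be the open ball of radius $\varepsilon_0$ about $p$, with $p$ removed. Write $e(a,b)$ for the unit vector at $a$ pointing toward $b$. We need two standard facts about points in the larger ball.
\begin{itemize}
\item[(V1)] The velocities of the ends of an edge satisfy $\langle\dot a,e(a,b)\rangle+\langle\dot b,e(b,a)\rangle=0$.
\item[(V2)] Let distinct points $a_0,\dots,a_k$ lie in this order on a geodesic segment, and hold $a_0$ and $a_k$ still. Then $\sum\dist(a_{i-1},a_i)$ is at a minimum, and its Hessian is positive definite on displacements normal to the segment.
\end{itemize}

\subsection{Guides and registers}

Let $\eta$ be a nonzero tangent vector at $a$. Join a vertex at $a$ to $d-1$ nearby fixed vertices whose directions from $a$ form a basis of $\eta^\perp$. Near $a$ this vertex can move only on a smooth arc tangent to $\eta$. We say that it is \emph{guided} in the direction $\eta$.

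Choose once and for all a point $o\in B$ and a guide at $o$, with arc $\Gamma$ and unit tangent $\xi$. A \emph{register} is a vertex held by a copy of this guide. We identify its position near $o$ with a real number, the signed arclength along $\Gamma$.

In this section each linkage comes with a realization $\varphi_0$ in $B$, its \emph{rest position}, in which all registers read $0$. Some registers may be \emph{marked}. A realization near $\varphi_0$ is \emph{admissible} if all marked registers are $\ge0$. We will enforce these inequalities in the next section.

Fix $1\le r<\infty$. A germ $f\colon(\R^m,0)\to(\R,0)$ is \emph{computable} if there is such a linkage with input registers $x_1,\dots,x_m$ and an output register $z$, so that:
\begin{itemize}
\item the inputs give a homeomorphism from a neighborhood of $\varphi_0$ in the admissible realizations to a neighborhood of $0$ in $\R^m$, with $C^r$ inverse;
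\item $z=f(x_1,\dots,x_m)$ on this neighborhood.
\end{itemize}
It is \emph{smoothly computable} if no marks are needed and the inverse is $C^\infty$.

We may identify any two registers, which makes their values equal. This creates no loops, and any doubled edges have the same length and can be merged. We may also fix a register at $0$. So both classes of germs are closed under composition, repeated variables being allowed. If $f$ is smoothly computable and $\partial f/\partial x_i(0)\ne0$, we may exchange the roles of $x_i$ and $z$, and so solve for $x_i$.

\subsection{A lever}

\begin{lem}\label{lem:lever}
For all real $\lambda_1,\lambda_2$ there is a smoothly computable germ with linear part $\lambda_1x_1+\lambda_2x_2$. There is also one of the form $\kappa x^2+O(x^3)$ with $\kappa\ne0$.
\end{lem}

\begin{proof}
Let $q$ be a point a short way from $o$ on the geodesic in the direction $\xi$. Choose $q_1,q_2$ close to $q$ so that $e(q,q_1)$ and $e(q,q_2)$ are independent and $e(q,o)$ is a combination of them with both coefficients nonzero. Put a vertex $w_i$ at $q_i$, guided in a direction $\eta_i$ not perpendicular to $e(q_i,o)$, and join it to the input $x_i$. Put a vertex $w$ at $q$. Join it to $w_1$ and $w_2$, and to $d-2$ fixed vertices whose directions complete a basis of $T_qM$. Finally join $w$ to the output $z$.

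By the implicit function theorem, $x_i$ determines $w_i$, these determine $w$, and $w$ determines $z$, all smoothly near the rest position. By (V1),
$$\dot z=\sum_{i=1}^2\kappa_i\,\frac{\langle\eta_i,e(q_i,q)\rangle}{\langle\eta_i,e(q_i,o)\rangle}\,\dot x_i,$$
where the $\kappa_i$ are nonzero and do not depend on the $\eta_i$. The points $o,q,q_i$ are not on one geodesic, so $e(q_i,q)$ and $e(q_i,o)$ are independent. Hence each ratio can be given any real value.

For the square, fix $x_2$ at $0$ and take $\eta_1\perp e(q_1,q)$. Put one of the fixed vertices guiding $w_1$ on the prolongation of the segment $qq_1$ beyond $q_1$. By (V2), $\dist(w_1,q)$ has a nondegenerate minimum at $x_1=0$. So $w$ moves by $O(x_1^2)$. To second order, its component along $e(q,q_1)$ is nonzero and its components along the other basis vectors vanish. Hence $z=\kappa x_1^2+O(x_1^3)$ with $\kappa\neq0$.
\end{proof}

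\subsection{Making the zeros exact}

\begin{lem}\label{lem:ops}
There are smoothly computable operations
$$a\oplus b=a+b+ab\,u_1,\qquad a\ominus b=(a-b)\,u_2,\qquad a\odot b=ab\,u_3,$$
where the $u_i$ are smooth germs in $(a,b)$ and $u_2(0)=u_3(0)=1$. The positive part of the $(2r+1)$-fold product $a\odot\dots\odot a$ is computable.
\end{lem}

\begin{proof}
Take a germ $A$ with linear part $a+b$, and put $A_1(a)=A(a,0)$ and $A_2(b)=A(0,b)$. Define $a\oplus b=A(A_1^{-1}a,A_2^{-1}b)$. Then $a\oplus0=a$ and $0\oplus b=b$, which gives the first formula. Define $a\ominus b$ to be the solution $c$ of $b\oplus c=a$. Then $a\ominus a=0$ and $a\ominus0=a$, which gives the second.

By Lemma \ref{lem:lever} and the identity $4ab=(a+b)^2-(a-b)^2$, there is a smoothly computable $\mu$ with $2$-jet $ab$. Put
$$a\odot b=\bigl(\mu(a,b)\ominus\mu(a,0)\bigr)\ominus\mu(0,b).$$
This has $2$-jet $ab$ and vanishes on both axes, which gives the third formula.

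Let $b$ be the $(2r+1)$-fold product. Take a new marked register $c$, mark the output of $c\ominus b$, and fix the output of $c\odot(c\ominus b)$ at $0$. These conditions say exactly that $c=\max(b,0)$. This is a $C^r$ function of $a$, and the other vertices are smooth functions of $a$ and $c$.
\end{proof}

\subsection{Rescaling}

Let $f(x,\delta)$ be a computable germ on $\R^m\times\R$, and let $j\ge1$ be an integer. We say that $f$ has \emph{limit} $F$ of \emph{weight} $j$ if its rescalings
$$f_\delta(y)=\delta^{-j}f(\delta y,\delta)$$
converge to $F$ as $\delta\downarrow0$, in $C^r$ on compact sets. For smoothly computable germs we ask for convergence in $C^\infty$.

The germs $x_i$ and $\delta$ have limits $y_i$ and $1$, of weight one. By the formulas of Lemma \ref{lem:ops}, $\odot$ multiplies limits and adds weights, while $\oplus$ adds limits of equal weight. We can always make weights equal by applying $\odot\,\delta$, which changes no zeros or signs when $\delta>0$. Lemma \ref{lem:lever} lets us multiply a limit by a scalar. The last operation of Lemma \ref{lem:ops} turns the limit $F$ into $\max(F,0)^{2r+1}$.

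\begin{lem}\label{lem:limit}
\begin{enumerate}
\item Every polynomial is the limit of a smoothly computable germ.
\item Let $\Omega\subset\R^m$ be compact, let $F$ be smooth on $\R^m$, and let $E\subset\Omega$ be a compact set missing $\supp F$. Then there is a computable $f$ whose limit is as close as we like to $F$ in $C^r$ on $\Omega$, so that $f_\delta$ vanishes identically on $E$ for all small $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the rules above. For (2) we may assume that $F$ has compact support. Take a polynomial $P$ which is positive on $\supp F$ and negative on $E$, and a polynomial $Q$ approximating the smooth function $F/P^{2r+1}$. The rules give a germ with limit $Q\max(P,0)^{2r+1}$. For small $\delta$ the rescaled germ for $P$ is still negative on $E$, so the product vanishes there.
\end{proof}

\section{Simulating cables}\label{sec:cables}

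We must now enforce the marks and keep every vertex near its rest position. Two edges in a row will imitate a cable, as in \cite{K2}, but the vertex between them is not uniquely placed. The cut locus lets us do better.

\subsection{A joint in the middle of a long edge}

Let $0<\rho<\varepsilon_0$ and $R>\rho$. Take a triangle with a vertex fixed at $p$ and edges $px$, $xw$, $pw$ of lengths $\rho$, $R-\rho$, $R$. Write $x=\exp_p\rho v$. Equality in the triangle inequality forces minimizing segments $px$ and $xw$ to form one minimizing geodesic. Therefore
\begin{equation}\label{eq:cut}
\text{$w$ can be placed if and only if $c_p(v)\ge R$, and then $w=\exp_pRv$.}
\end{equation}

\subsection{Drawing a short arc exactly once}

Suppose in this subsection that $c_p$ is not constant. The function $c_p$ is continuous, and by Itoh and Tanaka \cite{IT} it is locally Lipschitz where it is finite. Call a unit vector $v$ \emph{good} if $c_p$ is finite and differentiable at $v$ with nonzero differential. The good vectors have positive measure. Otherwise $c_p$ would be locally constant where finite, hence constant on the connected sphere. So the \emph{sites} $\exp_pTv$, with $v$ good and $0<T<\varepsilon_0$, form a subset of $B$ of positive measure.

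A \emph{slider} is a linkage with a vertex $y$ whose position gives a homeomorphism from the whole configuration space to a compact smooth arc, the \emph{track}. We also ask that the other vertices depend smoothly on $y$, up to the ends of the track.

\begin{lem}\label{lem:slider}
Let $b$ be a site and let $\zeta\in T_bM$ be nonzero and perpendicular to $e(b,p)$. Then there is a smooth arc through $b$, tangent to $\zeta$, which contains tracks of sliders inside any neighborhood of $b$.
\end{lem}

\begin{proof}
Write $b=\gamma(T)$, where $\gamma(t)=\exp_ptv_0$ and $v_0$ is good. Put $\rho=T/2$, $a=\gamma(\rho)$ and $p'=\gamma(2T)$.

Guide a vertex $x$ at $a$, using $p$ as one of the fixed vertices. Its arc has the form $x(s)=\exp_p\rho v(s)$ with $v(0)=v_0$. We choose the direction of the guide so that $c(s)=c_p(v(s))$ has $c'(0)>0$. Pick $\varepsilon>0$ so that on $[-\varepsilon,\varepsilon]$ the function $c$ is Lipschitz and $c(s)-c(0)$ has the sign of $s$. Guide a vertex $y$ at $b$ in the direction $\zeta$, using $p'$ as one of the fixed vertices, and call its arc $y(t)$, with $y(0)=b$.

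Join $x$ to $y$ by an edge of length $\ell$ slightly more than $T/2$. The chain $p,x,y,p'$ is then nearly taut. When $\ell=T/2$ its only realization has $x=a$ and $y=b$. So by compactness, for $\ell$ near $T/2$ every realization has $x$ near $a$ and $y$ near $b$, and thus on their arcs. By (V2), the function $h(s,t)=\dist(x(s),y(t))$ has a nondegenerate minimum at the origin. Hence the whole configuration space is a small convex oval $h=\ell$. The largest value $s_{\max}(\ell)$ of $s$ on this oval increases continuously from $0$ with $\ell$. Near the point where it is attained, the oval is a smooth graph over the $t$ axis.

We now cut off all of the oval except a cap near that point. Since $c$ is Lipschitz, for almost every $R$ it has a nonzero derivative at every point of $c^{-1}(R)$. Choose such an $R$ slightly larger than $c(0)$, and let $s_1$ be the first point of $[-\varepsilon,\varepsilon]$ with $c(s_1)=R$. Then $s_1$ is small and positive, and $c'(s_1)>0$. So for some $s_2>s_1$,
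$$\{\,s\in[-\varepsilon,s_2]\mid c(s)\ge R\,\}=[s_1,s_2].$$
Attach the triangle of \eqref{eq:cut} to $p$ and $x$, and choose $\ell$ so that $s_{\max}(\ell)$ is very slightly more than $s_1$. What remains is the cap $s\ge s_1$ of the oval, which is a smooth graph over an interval of values of $t$. The vertex $w=\exp_pRv(s)$ is a smooth function of $t$ as well. As $R\downarrow c(0)$ the ovals shrink to the origin, so the track tends to $b$.
\end{proof}

\subsection{Cables}

\begin{lem}\label{lem:cable}
Let $z_0\in B$ and let $U$ be a neighborhood of $z_0$.
\begin{enumerate}
\item There is a linkage with a vertex $z$ whose possible positions form a neighborhood of $z_0$ contained in $U$.
\item There is a linkage with a register $x$ whose possible positions near $0$ are exactly those with $x\ge0$.
\end{enumerate}
If $c_p$ is not constant, we can arrange that for $z$ near $z_0$, respectively $x$ near $0$, the realization is unique and is the restriction of a smooth function of $z$, respectively $x$.
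\end{lem}

\begin{proof}
A chain of two edges of small length $\varepsilon$, with one end fixed, reaches exactly the closed ball of radius $2\varepsilon$ about that end. This follows from the intermediate value theorem on the sphere of radius $\varepsilon$. Centering the ball at $z_0$ gives (1), and centering it at $\exp_o2\varepsilon\xi$ gives (2).

Now suppose $c_p$ is not constant. Discard the null set of sites lying on the geodesic through $p$ and $z_0$. We claim that there are sites $b_1,\dots,b_k$ so that $z_0$ is the only solution in $M$ of
\begin{equation}\label{eq:tri}
\dist(z,b_i)=\dist(z_0,b_i),\qquad i=1,\dots,k.
\end{equation}
Since the sites have positive measure, we can choose $d$ of them with independent directions from $z_0$. Then $z_0$ is an isolated solution, and the other solutions form a compact subset of our convex ball. Let $z$ be one of these. The function $b\mapsto\dist(b,z)-\dist(b,z_0)$ can be critical only where $e(b,z)=e(b,z_0)$, and there it is nonzero. So its zero set in $B$ is null, and some site rules out $z$ together with a neighborhood of $z$. Compactness proves the claim.

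The vector $e(b_i,z_0)$ is not parallel to $e(b_i,p)$. So in Lemma \ref{lem:slider} we can take $\zeta$ not perpendicular to it. There is then a neighborhood $U'\subset U$ of $z_0$ so that for $z\in U'$, the distance to $z$ has nonzero derivative along the arc near $b_i$. Take a slider $y_i$ with track very close to $b_i$. Join it to $z$ by an edge whose length is the distance from $z_0$ to the middle of the track. Every possible position of $z$ nearly solves \eqref{eq:tri}, and so lies in $U'$ if the tracks are close enough to the $b_i$. Then $z$ determines each $y_i$. By the implicit function theorem, all $z$ near $z_0$ are possible and $y_i$ is smooth in $z$. This proves (1).

For (2), choose a site $b$ off the geodesic through $p$ and $o$, with $e(o,b)$ not perpendicular to $\xi$. Take a slider $y$ near $b$ as above, with $z_0=o$. Join $y$ to the register $x$ by an edge whose length is the distance from $o$ to one end of the track. The equation of this edge has nonzero derivative in both $x$ and $y$. So for $x$ near $0$ it has a solution on the track exactly when $x$ is on one closed side of $0$, and the solution is unique and smooth. The two ends of the track give opposite sides, so one of them gives $x\ge0$.
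\end{proof}

\begin{lem}\label{lem:global}
Let $f_i$, $g_j$ and $h$ be finitely many computable germs on $\R^m$. Suppose that for some small $\varepsilon>0$ the sets
$$Y_\delta=\{\,x\mid |x|<\varepsilon,\ f_i(x)=0,\ g_j(x)\ge0,\ h(x)=\delta\,\}$$
shrink to the origin as $\delta\downarrow0$. Then for small $\delta>0$ there is a linkage $\ul$ with a set $W$ of $m$ registers so that $\sconf(\ul,W)=Y_\delta$. If $c_p$ is not constant, we can arrange that $\conf(\ul)\to Y_\delta$ is a homeomorphism whose inverse is the restriction of a $C^r$ map.
\end{lem}

\begin{proof}
Join the linkages for the given germs along their inputs, and let $W$ be the set of inputs. Mark the outputs of the $g_j$ and fix those of the $f_i$ at $0$. Attach the linkage of Lemma \ref{lem:cable}(2) to each marked register. Attach that of Lemma \ref{lem:cable}(1) to each unfixed vertex of the joined linkage, with $z_0$ its rest position. Choose the neighborhoods $U$ so small that the marks are enforced, the inputs satisfy $|x|<\varepsilon$, and the inputs determine the realization of the joined linkage.

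Last of all, fix the output of $h$ at $\delta$. Every realization now has its inputs in $Y_\delta$. Conversely, when $\delta$ is small each point of $Y_\delta$ gives an admissible realization very near the rest position. By Lemma \ref{lem:cable} it extends over the attached linkages, uniquely and smoothly if $c_p$ is not constant.
\end{proof}

\section{Proofs of Theorems \ref{thm:a} and \ref{thm:b}}

By Lemma \ref{lem:global} we can prove both theorems at once, by finding suitable sets $Y_\delta$.

\begin{proof}[Proof of part (1)]
Let $K$ be a simplicial complex with vertices $1,\dots,m$. For each nonempty set $\sigma$ of vertices which is not a simplex, let $f_\sigma$ be the $\odot$ product of the $x_i$ with $i\in\sigma$. Let $g_i=x_i$ and $h=x_1\oplus\dots\oplus x_m$, bracketed in any way. Near the origin, the conditions $f_\sigma=0$ and $g_i\ge0$ define exactly the cone on $K$. All partial derivatives of $h$ are close to $1$ there. So $Y_\delta$ shrinks to the origin and meets each ray of the cone once. Radial projection is then a homeomorphism from $Y_\delta$ to $|K|$.
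\end{proof}

\begin{proof}[Proof of part (2)]
Embed $N$ in $\R^m$ with codimension $k\ge1$, and let $\pi\colon\Omega\to N$ be a closed tubular neighborhood. Its normal bundle need not be trivial, so we have to use more than $k$ equations. The point is to make them exactly consistent.

For $j=1,\dots,l$ choose open sets $V_j^0\supset V_j^1\supset\dots\supset V_j^{l+1}$ in $N$, each containing the closure of the next. We ask that the $V_j^{l+1}$ cover $N$ and that the normal bundle be trivial near $\overline{V_j^0}$. Put $\Omega_j^i=\pi^{-1}(V_j^i)$, and let $n_j\colon\overline{\Omega_j^0}\to\R^k$ give the normal coordinates in a trivialization. On overlaps, $n_j$ is a smooth matrix times $n_i$. So by a partition of unity, on $\overline{\Omega_j^0}$ we can write
\begin{equation}\label{eq:rec}
n_j=\sum_{i<j}A_{ji}\,n_i+b_j.
\end{equation}
Here $A_{ji}$ is a smooth matrix function on $\Omega$ supported in $\Omega_i^{j-1}$, and $b_j$ is smooth on $\Omega$ with support missing $\overline{\Omega_i^j}$ for every $i<j$.

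Use Lemma \ref{lem:limit}(2) to replace the entries of $A_{ji}$ and $b_j$ by computable germs in $(x,\delta)$. We make the rescalings for $A_{ji}$ vanish on $\Omega-\Omega_i^{j-1}$, and those for $b_j$ vanish on each $\overline{\Omega_i^j}$ with $i<j$. Define vectors $F_j$ of computable germs recursively by \eqref{eq:rec}, using $\oplus$ and $\odot$. For good approximations and small $\delta$, the rescaling of $F_j$ is $C^r$ close to $n_j$ on $\overline{\Omega_j^0}$. So its zero set in $\Omega_j^0$ is the graph of a small $C^r$ section $s_j$ over $V_j^0$.

We claim that $s_i=s_{i'}$ on $V_i^j\cap V_{i'}^j$ whenever $i,i'\le j$. By induction on $j$, we need only treat $i<i'=j$. Take $v\in V_i^j\cap V_j^j$ and evaluate the formula for $F_j$ at the point $s_i(v)$. The last term vanishes. For each $t<j$, either the germs replacing $A_{jt}$ vanish there, or $v\in V_t^{j-1}$. In the second case $s_t(v)=s_i(v)$ by induction, so $F_t$ vanishes there. Thus every term is exactly zero, and $s_j(v)=s_i(v)$. So the sections agree on the cover $\{V_j^l\}$ and define one section $s$ over $N$.

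By Lemma \ref{lem:limit}(2), take germs $\theta_j$ whose rescalings vanish on $\Omega-\Omega_j^l$ and are nonzero on $\Omega_j^{l+1}$. Let the equations $f_i=0$ be the components of all the $\theta_j\odot F_j=0$. After rescaling, their solutions in $\Omega$ are exactly the graph of $s$.

It remains to exclude solutions outside $\Omega$. Choose $\varrho$ so that $\Omega$ lies in the ball $|y|<\varrho/2$. By Lemmas \ref{lem:lever} and \ref{lem:ops} there is a computable $g_1$ with $2$-jet $\varrho^2\delta^2-|x|^2$. Near the origin, $g_1\ge0$ and $\delta>0$ force $|x|\le2\varrho\delta$. Let $g_2$ have as its limit a polynomial which is positive near $N$, and negative on the closure of the part of the ball $|y|\le2\varrho$ outside $\Omega$. We choose it before the approximations above, so that both $g_1$ and $g_2$ are positive on the graph of $s$ for small $\delta$. Finally let $h$ be the variable $\delta$. Then $Y_\delta$ is the graph of $s$ scaled by $\delta$, which is a $C^r$ submanifold $C^r$ diffeomorphic to $N$.
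\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:a} and the remarks after it, we may assume that $M$ is Blaschke. By \cite{O}, it is then a compact rank one symmetric space. Such a space contains a round $S^2$ or $\R{\mathbb P}^2$, embedded so as to preserve distances, which is an intersection of distance spheres. In $S^d$ and $\R{\mathbb P}^d$, intersect $d-2$ orthogonal equators. In the other projective spaces, a projective line is a round sphere and is an intersection of cut loci of points, and we cut it down in the same way.

Differential universality holds in the round $S^2$ and $\R{\mathbb P}^2$; see \cite{KM} and \cite[Chapter 1]{Ko}. Take a linkage in our surface, and join each unfixed vertex to the centers of the distance spheres by edges of the corresponding lengths. Its configuration space in $M$ is then the same as in the surface.
\end{proof}

\section{Generic metrics and the proof of Theorem \ref{thm:c}}

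Let $M$ be the open unit ball in $\R^d$ and let $g$ be the Poincar\'e metric. Let $\mathcal U$ be a small open ball about $0$ in the separable Banach space of power series $u=\sum a_\alpha x^\alpha$ with norm $\sum|a_\alpha|2^{|\alpha|}$. This norm bounds $u$ and its gradient and Hessian with respect to $g$. So for $u\in\mathcal U$ the metric $g_u=e^{2u}g$ is complete and analytic, with curvature close to $-1$. By the Cartan--Hadamard theorem all its geodesics minimize, and two distinct complete geodesics meet at most once. We show that Theorem \ref{thm:c} holds for a residual set of $u$.

\subsection{Systems of rods}

Collinear edges give dependent equations in any metric, so we merge them into rods. A \emph{type} consists of finite sets of \emph{still} vertices, \emph{moving} vertices and \emph{rods}, and for each rod a list of vertices called its \emph{joints}. A \emph{parameter} $\lambda\in\Lambda$ gives a position to each still vertex and a real \emph{offset} $t_j$ to each joint $j$ of each rod. A \emph{state} gives a position to each moving vertex and a unit speed geodesic $\gamma_R$ to each rod $R$. Describing geodesics by initial point and direction, the states form a manifold $P$ which is a product of balls and spheres. Let
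$$F_{u,\lambda}\colon P\to\R^k$$
list the differences in $\R^d$ between $\gamma_R(t_j)$ and the position of the vertex at joint $j$, for all joints of all rods.

We consider $m$ states at once, with the same parameter:
$${\bf F}_u\colon\Lambda\times P^m\to(\R^k)^m,\qquad{\bf F}_u(\lambda,z_1,\dots,z_m)=\bigl(F_{u,\lambda}(z_i)\bigr)_i.$$
Regard the copies of a rod in different states as different rods. Call a point of $\Lambda\times P^m$ \emph{separated} if each rod has distinct offsets, and no two rods lie on the same geodesic and have a joint at the same point $\gamma_R(t_j)$. This is an open condition on $(u,\lambda,z_1,\dots,z_m)$.

\begin{lem}\label{lem:generic}
For a residual set of $u\in\mathcal U$, for every type and every $m$, the map ${\bf F}_u$ is a submersion at each of its separated zeros.
\end{lem}

\begin{proof}
There are only countably many types. So by the Sard--Smale theorem \cite{S}, it is enough to show that ${\bf F}$ is a submersion at separated points when $u$ is also allowed to vary. We vary only $u$ and the rods.

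Vary $u$ in a direction $w$. The variation fields $J$ of unit speed geodesics along $\gamma$ are exactly the solutions of
\begin{equation}\label{eq:jacobi}
\langle J,\gamma'\rangle'=-w,\qquad J_\perp''+{\rm Riem}(J_\perp,\gamma')\gamma'=(\nabla w)_\perp,
\end{equation}
where $\perp$ denotes the part normal to $\gamma$.

Group the rods by the complete geodesics they lie on, and let $\gamma$ be one of these geodesics. The joints on $\gamma$ are at distinct points. Prescribe a vector at each. Choose a field $J$ along $\gamma$ which takes these values, solves \eqref{eq:jacobi} with $w=0$ near each joint, and vanishes outside tiny intervals about the joints. Then \eqref{eq:jacobi} tells us what $w$ and $(\nabla w)_\perp$ must be along $\gamma$. These data have compact support, missing the finitely many points where the other geodesics cross $\gamma$. So they extend to a smooth compactly supported $w$ which vanishes near the other geodesics.

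Summing over the geodesics, we can give all the joints arbitrary velocities by using a smooth $w$. These velocities depend continuously on $w$ in the $C^1$ norm on a compact set, and polynomials are dense in that norm. So the differential of ${\bf F}$ has dense image in $(\R^k)^m$, and is therefore onto.
\end{proof}

\subsection{Framed cycles}

Fix $u$ as in Lemma \ref{lem:generic}. Let $\ul$ be any linkage and let $X$ be a compact component of the analytic set $\conf(\ul)$. Then $X$ is open in $\conf(\ul)$ and is a polyhedron, say of dimension $n$. We may assume $n\ge1$. Choose a connected analytic $n$-dimensional submanifold $S$ which is open in $X$.

\begin{lem}\label{lem:cycle}
There are a closed stably parallelizable $n$-manifold $W$, a map $f\colon W\to X$ and a disc $\Delta\subset S$ so that the composite of $f$ with the collapse $X\to\Delta/\partial\Delta$ has degree $\pm1$.
\end{lem}

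\begin{proof}
We first make a system of rods from the relations which hold throughout $S$. Identify vertices whose positions agree throughout $S$. Call a vertex still if it is constant on $S$, and moving otherwise. Discard edges between still vertices. Relate two of the remaining edges if they share a vertex and lie on a common geodesic throughout $S$, and let the rods be the classes of the equivalence relation this generates.

Throughout $S$ the vertices of a rod lie on one geodesic. Orient it by one of its edges and measure offsets from one of its vertices. The offsets are continuous signed sums of edge lengths, so they are constant on $S$. They are distinct because of our identifications. This gives a type and a parameter $\lambda$. Put $F=F_{u,\lambda}$ and $Z=F^{-1}(0)$, and let $\pi\colon P\to M^{\vrtcs(\ul)}$ record the positions of the vertices. Since all geodesics minimize,
$$S\subset\pi(Z)\subset\conf(\ul).$$
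Two joints determine a rod, so $\pi$ embeds $Z$ as a closed set. Hence $Z'=Z\cap\pi^{-1}(X)$ is compact and open in $Z$. We regard $S$ as an open subset of $Z'$.

Next we find a point of $S$ where $F$ is a submersion. Let $m=\dim\Lambda+1$. We claim there are $z_1,\dots,z_m\in S$ so that $(\lambda,z_1,\dots,z_m)$ is separated. Choose them one at a time. For two different rods of the new state, sharing a given pair of joints and a geodesic is an analytic condition on $S$. It does not hold identically, since otherwise the two rods would have been merged. A rod of the new state can share a given joint and a geodesic with a rod of an earlier state in only finitely many positions. Each rod has a moving vertex, so it takes any given position only on a proper analytic subset of $S$. Thus only finitely many proper analytic subsets have to be avoided, which proves the claim.

Suppose $F$ failed to be a submersion at every $z_i$. Then the differential of ${\bf F}_u$ along $P^m$ would have a cokernel of dimension at least $m$. The $m-1$ directions of $\Lambda$ could not fill it, contradicting Lemma \ref{lem:generic}. So $F$ is a submersion at some $z_0\in S$. In particular $\dim P-k=n$.

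Choose a compact neighborhood $K$ of $Z'$ in $P$ with $K\cap Z=Z'$. Take it so small that $\pi(K)$ lies in a neighborhood of $X$ with a retraction $\varrho$ onto $X$. For a small regular value $t$, the set $W=K\cap F^{-1}(t)$ is a closed $n$-manifold. It has trivial normal bundle in $P$, so it is stably parallelizable. Let $f=\varrho\pi|_W$.

Near $z_0$ choose coordinates $D^n\times D^k$ in which $F$ is the second projection. As $t\to0$, the map $f$ on $D^n\times t$ converges uniformly to the embedding of $D^n\times0$ in $S$. The rest of $W$ accumulates only on the part of $Z'$ outside the interior of $D^n\times0$. So its image avoids a fixed small disc $\Delta$ about $\pi(z_0)$. Hence the degree is $\pm1$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
Suppose $X$ is homotopy equivalent to a closed manifold $N$. By Lemma \ref{lem:cycle}, $f_*[W]$ is nonzero in $H_n(X;\Z/2)$, and $X$ has no higher homology. So $\dim N=n$. The class $f_*[W]\in H_n(X;\Z)$ maps to a generator of $H_n(S^n;\Z)$. So $N$ is orientable and $W\to X\simeq N$ has degree $\pm1$.

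The Steenrod squares $Sq^i$ with $i>0$ into the top cohomology of $W$ vanish, and $f^*$ is injective on $H^n(N;\Z/2)$. So these squares vanish for $N$ too. By Wu's formula, so do the Stiefel--Whitney classes of $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:d}}

We return to an arbitrary $M$. For a linear map $A$ into $\R^k$, let $\nu(A)$ be the minimum of $|A^*v|$ over unit vectors $v$. It is positive exactly when $A$ is onto. The vector field in the next proof is the one used by Kuo \cite{Ku}.

\begin{lem}\label{lem:real}
Let $\Omega\subset\R^m$ be a compact domain, and let $G\colon\Omega\to\R^k$ be smooth with $X=G^{-1}(0)$ in the interior. Let $\Sigma\subset X$ be finite, and let $\rho$ be the distance to $\Sigma$, with $\rho=1$ if $\Sigma$ is empty. Suppose that
$$|G|+\nu(dG)\ge\kappa\rho^a$$
on $\Omega$, for some $\kappa>0$ and some integer $a\ge1$. Then $X$ is homeomorphic to an open and closed subset of a configuration space in $M$, and diffeomorphic to one if $\Sigma$ is empty.
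\end{lem}

\begin{proof}
Choose a polynomial map $Q$ which is $C^{a+1}$ close to $G$ and has the same $a$-jets on $\Sigma$. Choose a space $C$ of polynomial maps which is carried isomorphically onto the $a$-jets on $\Sigma$. By Lemma \ref{lem:limit}(1), the polynomial map $(y,c)\mapsto Q(y)+c(y)$ on $\R^m\times C$ is the limit of a vector $f$ of smoothly computable germs. By the inverse function theorem there are $c(\delta)\to0$ so that $G'=f_\delta(\cdot,c(\delta))$ has the same $a$-jets on $\Sigma$ as $G$.

Fix the outputs at $0$, the register $\delta$ at a small value, and the registers for $c$ at $\delta c(\delta)$. The zero set of $G'$ in $\Omega$ lies in the interior, so it is identified with an open and closed subset of the configuration space.

Let $H=G'-G$. Then $|H|\le\varepsilon\rho^{a+1}$ and $|dH|\le\varepsilon\rho^a$, with $\varepsilon$ as small as we like. For $0\le t\le1$, the zero set of $G_t=G+tH$ lies in the interior of $\Omega$. On it $|G|\le|H|$, so $\nu(dG_t)\ge\kappa\rho^a/2$. Away from $\Sigma$, let $\dot y$ be the shortest solution of $dG_t(\dot y)=-H$. The flow of this field carries the zero sets to each other, and $|\dot y|\le2\varepsilon\rho/\kappa$. So $\rho$ changes by only a bounded factor along the flow. Its time one map is therefore a diffeomorphism between the zero sets of $G$ and $G'$ off $\Sigma$, and it extends continuously by the identity on $\Sigma$.
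\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
A stably parallelizable $N$ embeds in some $\R^m$ with trivial normal bundle. Applying Lemma \ref{lem:real} to the normal coordinates proves the first statement of (1). Orientable manifolds of dimension at most three are stably parallelizable. The rest of (1), and the implication from (a) to (b), follow from Theorem \ref{thm:c}.

Now assume (b). A degree one map from a framed manifold $W$ to $N$ is a normal map, with the trivial bundle over $N$. We use simply connected surgery \cite{Bro}. If $n$ is odd, $W$ can be changed by framed surgery into a manifold homotopy equivalent to $N$, and (1) applies.

Suppose $n=2l$. There is a surgery obstruction, which lies in $\Z$ for $l$ even and in $\Z/2$ for $l$ odd. In these two cases respectively, let
$$\beta=z_0^3+z_1^5+z_2^2+\dots+z_l^2\qquad\text{or}\qquad\beta=z_0^3+z_1^2+\dots+z_l^2$$
on ${\mathbb C}^{l+1}$. The Milnor fiber $V$ of $\beta$, framed by $d\beta$, is bounded by a homotopy sphere. It has signature $\pm8$ in the first case and Kervaire invariant one in the second \cite{Bri,Mi}. So the obstruction of $(V,\partial V)\to(D^n,S^{n-1})$ is a generator. Cancel the obstruction of $W$ by taking interior connected sums with suitably oriented copies of $V$. Framed surgery in the interior then gives a framed manifold $U$ so that $(U,\partial U)$ is homotopy equivalent to $N$ with some open discs removed.

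Each component of $\partial U$ is the link of $\beta$. Attach to it the part of $\beta^{-1}(0)$ in a small ball, which is a cone on the link. The result $X$ is homotopy equivalent to $N$. The framing of $U$ and the framing of this cone by $d\beta$ induce the same stable framing of the link, up to a reflection. We absorb the reflection by replacing $\beta$ with $\overline\beta$ if necessary.

Embed $X$ in a high dimensional $\R^m$, smoothly off the set $\Sigma$ of cone points. We do this so that near each cone point it is given by $\beta(z)=0$, $y=0$ in Euclidean coordinates $(z,y)$. In high codimension the stable framing gives a normal framing of $X-\Sigma$ extending these local ones. So $X$ is the zero set of a smooth map $G$ on a compact neighborhood, which is a submersion along $X-\Sigma$ and equals $(\beta(z),y)$ or $(\overline{\beta(z)},y)$ near each cone point. There we have $|G|+\nu(dG)\ge\min(1,|y|+|d\beta|)\ge\kappa\rho^4$. Hence Lemma \ref{lem:real} applies, and (a) follows.
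\end{proof}

\end{document}
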